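\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lambda}
\newcommand{\eqd}{\overset{d}{=}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Var}{Var}

\title{Limit theorems for $p$-adic random matrix products by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Van Peski's law of large numbers and functional central limit theorem for the singular numbers of products of corners of Haar-distributed elements of $\GL_N(\Z_p)$. It uses only row reduction, Smith normal form and the classical limit theorems for independent summands. One additivity lemma shows that the valuations of the pivots of the product form a random walk, and also determines the law of its steps. That law in turn bounds the distance from the pivots to the singular numbers. When $N$ varies from factor to factor, the Brownian limit may require a time change missing from the original statement, and we determine exactly when it does.
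\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Asymptotic results.}

A complex matrix can be made diagonal by unitary transformations on both sides, or triangular by a unitary transformation on one side. Both reductions exist over $\Q_p$, with $\GL_n(\Z_p)$ in place of the unitary group. The first takes $A\in\GL_n(\Q_p)$ to $\diag(p^{\la_1},\ldots,p^{\la_n})$ for unique integers $\la_1\ge\cdots\ge\la_n$, called the \emph{singular numbers} of $A$ and denoted by $\SN(A)$. The second is Gaussian elimination.

The main result of Van Peski \cite[Thm.~1.1]{VP} describes the singular numbers of a long product of random matrices. Its proof passes through Macdonald polynomials, Hall--Littlewood processes and an interacting particle system. In this note we obtain it from Gaussian elimination.

For $n\le m\le N<\infty$, an $m\times n$ \emph{Haar corner of order $N$} is the top left $m\times n$ block of a Haar-distributed element of $\GL_N(\Z_p)$. A Haar corner of order $\infty$ is a matrix whose entries are independent and distributed by the additive Haar measure on $\Z_p$. For $d\ge1$ put
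\[
\mu_d=\frac{1}{p^d-1},\qquad \sigma_d^2=\frac{p^d}{(p^d-1)^2},\qquad \mu_\infty=\sigma_\infty^2=0.
\]

\begin{thm}\label{thm:main}
Fix $n\ge1$. Let $A_1,A_2,\ldots$ be independent $n\times n$ Haar corners of arbitrary orders $N_1,N_2,\ldots\in\{n+1,n+2,\ldots,\infty\}$, and let $\la(k)=\SN(A_k\cdots A_1)$, with $\la(0)=0$. For $1\le i\le n$ set
\[
E_i(k)=\sum_{j=1}^k\big(\mu_i-\mu_{N_j-n+i}\big),\qquad V_i(k)=\sum_{j=1}^k\big(\sigma_i^2-\sigma^2_{N_j-n+i}\big),
\]
and define $f_{i,k},\tau_{i,k}\in C[0,1]$ by linear interpolation of the values
\[
f_{i,k}(\ell/k)=\frac{\la_i(\ell)-E_i(\ell)}{\sqrt{V_i(k)}},\qquad \tau_{i,k}(\ell/k)=\frac{V_i(\ell)}{V_i(k)}\qquad(0\le\ell\le k).
\]
Then the following hold as $k\to\infty$.
\begin{enumerate}
\item For each $i$, $\la_i(k)/E_i(k)\to1$ almost surely.
\item The tuple $(f_{i,k}\circ\tau_{i,k}^{-1})_{1\le i\le n}$ converges in law, for the sup norm, to $n$ independent standard Brownian motions. In particular $(f_{i,k}(1))_{1\le i\le n}$ converges to a standard Gaussian vector.
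\item The tuple $(f_{i,k})_{1\le i\le n}$ has this Brownian limit if and only if
\begin{equation}\label{eq:clock}
\tau_{i,k}(s)\to s\quad\text{for all $i$ and all $s\in[0,1]$}.
\end{equation}
This holds whenever each $V_i(k)/k$ converges, for example when the $N_j$ are all equal.
\end{enumerate}
\end{thm}

The centering and scaling are those of \cite{VP}, where they are written as double sums. Indeed, with $x=p^{-d}$,
\[
\mu_d-\mu_{d+1}=\frac{x(1-p^{-1})}{(1-x)(1-x/p)},\qquad
\sigma_d^2-\sigma_{d+1}^2=\frac{x(1-p^{-1})(1-x^2/p)}{(1-x)^2(1-x/p)^2},
\]
and the sums over $i\le d<N_j-n+i$ telescope.

\begin{rmk}\label{rmk:clock}
In \cite[Thm.~1.1]{VP} the convergence in Part 3 is asserted for all sequences $(N_j)$, but \eqref{eq:clock} can fail. Let $N_j=n+1$ if $4^h<j\le2\cdot4^h$ for some integer $h\ge0$, and $N_j=\infty$ otherwise. The summands of $V_i$ are then $a=\sigma_i^2-\sigma_{i+1}^2$ and $b=\sigma_i^2>a$ respectively. For $k=4^{h+1}$ we have $V_i(k/2)\le k(a+b)/4$ and $V_i(k)-V_i(k/2)=kb/2$, so
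\[
\tau_{i,k}(1/2)\le\frac{a+b}{a+3b}<\frac12.
\]
Thus Part 3 gives the original assertion in every case where it is true, and Part 2 is the form valid for all sequences.
\end{rmk}

Part 1 also yields the second asymptotic result of that paper, \cite[Thm.~1.2]{VP}.

\begin{thm}\label{thm:lyapunov}
For each $n$, take a sequence of orders as in Theorem \ref{thm:main} in which every integer $N>n$ has a limiting frequency $\rho_n(N)$, and let $c(n)=\sum_{N>n}\rho_n(N)p^{n-N}$. Then the Lyapunov exponents $L_i^{(n)}=\lim_{k\to\infty}\la_{n-i+1}(k)/k$ exist almost surely, and for each fixed $i$,
\[
\lim_{n\to\infty}\frac{L_i^{(n)}}{p^{-n}(1-c(n))}=p^{i-1}.
\]
\end{thm}

\subsection{Pivots and relation to earlier proofs.}

Every proof of such results that we know compares $\la(k)$ to a random walk. One must then find the law of the steps and bound the error. In \cite{VP} the law comes from exact Hall--Littlewood formulas and a sampling algorithm. The error is bounded by showing that the particles drift apart and interpolating between interacting and free dynamics one particle at a time.

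The closest work to ours is that of Shen \cite{S1,S2}, who realized the walk in terms of submatrices, or equivalently of the Iwasawa decomposition, and proved a law of large numbers and central limit theorem for general iid bi-invariant factors. We use the same walk. In \cite{S1} the error is again bounded by separation of the particles and interpolation, and for Haar corners the separation is obtained by identifying the walk with the one in \cite{VP}. In \cite{S2}, which treats all split reductive groups, it is bounded by the Borel--Cantelli lemma together with a Hall--Littlewood formula derived from the Satake isomorphism.

What is new here is a direct treatment of both tasks. The additivity property which makes the pivots a random walk also computes its steps, because a block of rows of a Haar matrix times a matrix with iid Haar entries again has iid Haar entries. The error is at most the valuation of a principal minor of a Haar matrix, whose law is a special case of the one just computed. No symmetric functions are needed, and neither is any separation of the particles. The resulting error is $O(\log k)$ rather than the $O(1)$ of \cite{VP,S1}, which is ample for the limit theorems.

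These steps have Archimedean models. Following the volume of a fixed frame under invariant matrices is the method of Newman \cite{New}; see Reddy \cite{Red} for a central limit theorem and Forrester \cite{For} for truncated unitary matrices. Bounding the error by a small ball estimate for a random projection is the idea of Hanin--Paouris \cite{HP}. Our computation of the steps imitates Bartlett's decomposition of a Gaussian matrix and the classical relation between beta and gamma variables. For the law of the determinant of a $p$-adic matrix with iid Haar entries, see Evans \cite{Ev}.

\subsection{Plan of paper.}

Section \ref{sec:prelim} introduces pivots and proves the additivity lemma. Section \ref{sec:proof} proves Theorems \ref{thm:main} and \ref{thm:lyapunov}. Appendix \ref{sec:HL}, on which nothing else depends, shows that the same tools reduce the exact formulas of \cite[Thm.~1.3]{VP} to Macdonald's formula for spherical functions.

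\section{$p$-adic matrix preliminaries}\label{sec:prelim}

We write $\val$ for the $p$-adic valuation, with $\val(0)=\infty$. A random matrix $A$ with $N$ columns is \emph{right-invariant} if $AU\eqd A$ for every $U\in\GL_N(\Z_p)$. Haar corners are right-invariant. For finite order, multiply the ambient Haar matrix by $\diag(U,I)$. For infinite order, use that $\GL_N(\Z_p)$ preserves the additive Haar measure on $\Z_p^N$.

\begin{defi}
Let $B\in M_{N\times n}(\Q_p)$ with $N\ge n$. For $1\le r\le n$, let $w_r(B)$ be the least valuation of an $r\times r$ minor taken from the first $r$ columns of $B$. Put $w_0(B)=0$ and $w(B)=(w_1(B),\ldots,w_n(B))$. When $B$ has rank $n$ these are finite, and the \emph{pivot numbers} of $B$ are
\[
\xi_i(B)=w_{n-i+1}(B)-w_{n-i}(B),\qquad 1\le i\le n.
\]
\end{defi}

By the Cauchy--Binet formula, applied to $U$ and to $U^{-1}$,
\begin{equation}\label{eq:left}
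w(UB)=w(B)\qquad\text{for }U\in\GL_N(\Z_p).
\end{equation}
Suppose $B$ has rank $n$. Move an entry of least valuation in the first column to the top, use it to clear the entries below, and repeat on the remaining rows and columns. All multipliers lie in $\Z_p$, so
\begin{equation}\label{eq:QR}
B=U\begin{pmatrix}T\\0\end{pmatrix},\qquad U\in\GL_N(\Z_p),\quad T\in\GL_n(\Q_p)\text{ upper triangular}.
\end{equation}
By \eqref{eq:left}, $w_r(B)=\val\det T_r$, where $T_r$ is the top left $r\times r$ block of $T$. Hence the $\xi_i(B)$ are the valuations of the diagonal entries of $T$, read from the bottom. In particular they are nonnegative if $B$ has entries in $\Z_p$.

\begin{lemma}[Additivity]\label{lem:add}
Let $m,N\ge n$, let $A\in M_{m\times N}(\Q_p)$ be right-invariant, and let $A'$ consist of its first $n$ columns. For every fixed $B\in M_{N\times n}(\Q_p)$ of rank $n$,
\[
w(AB)-w(B)\eqd w(A').
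\]
\end{lemma}

\begin{proof}
Write $B$ as in \eqref{eq:QR}. The first $r$ columns of $AB$ are the first $r$ columns of $AU$ multiplied on the right by $T_r$. Hence $w_r(AB)=w_r((AU)')+w_r(B)$ for all $r$ simultaneously, and $AU\eqd A$.
\end{proof}

The law on the right does not involve $B$. So if $B$ is random and independent of $A$, then $w(AB)-w(B)$ has this law and is independent of $B$.

\section{The LLN and CLT for products of Haar corners}\label{sec:proof}

We first state the law of the steps and the error bound, and deduce Theorem \ref{thm:main} from them. They are proved in Sections \ref{subsec:law} and \ref{subsec:compare}.

\subsection{Asymptotics of the product.}

Let $t=1/p$. Denote by $\gamma_d$ a geometric variable with $\Pr(\gamma_d\ge a)=t^{da}$ for $a\in\Z_{\ge0}$, and set $\gamma_\infty=0$. It has mean $\mu_d$, variance $\sigma_d^2$ and generating function $\E x^{\gamma_d}=(1-t^d)/(1-t^dx)$, where $t^\infty=0$.

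\begin{prop}\label{prop:law}
An $m\times n$ Haar corner $A$ of order $N\le\infty$ has rank $n$ almost surely. Its pivot numbers are independent, and
\begin{equation}\label{eq:law}
\xi_i(A)+\gamma_{N-n+i}\eqd\gamma_{m-n+i},
\end{equation}
where the two terms on the left are independent.
\end{prop}

Since $\xi_i(A)\ge 0$, it follows that
\begin{equation}\label{eq:tail}
\Pr(\xi_i(A)>a)\le\Pr(\gamma_{m-n+i}>a)\le p^{-a}\qquad\text{for all real }a\ge0,
\end{equation}
and that all moments of $\xi_i(A)$ are bounded uniformly in $N$.

\begin{prop}\label{prop:compare}
For any right-invariant random $M\in\GL_n(\Q_p)$ and any real $a\ge0$,
\[
\Pr\Big(\max_{i}|\xi_i(M)-\SN(M)_i|>na\Big)\le n^2p^{-a}.
\]
\end{prop}

We use two classical facts about independent centered variables $Y_1,Y_2,\ldots$ with bounded fourth moments and variances bounded away from $0$. Let $Z_k=Y_1+\cdots+Y_k$. The strong law of large numbers states that $Z_k/k\to0$ almost surely. The invariance principle (\cite{Pro}, or \cite[Thm.~3]{Bro}) states that the polygonal line through the points
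\[
\big(\Var Z_\ell/\Var Z_k,\ Z_\ell/\sqrt{\Var Z_k}\big),\qquad 0\le\ell\le k,
\]
converges in law in $C[0,1]$ to standard Brownian motion. Its hypothesis, Lindeberg's condition, holds because $\sum_{j\le k}\E Y_j^4/(\Var Z_k)^2=O(1/k)$.

\begin{proof}[Proof of Theorem \ref{thm:main}, given Propositions \ref{prop:law} and \ref{prop:compare}]
Let $M_k=A_k\cdots A_1$ and $S_i(k)=\xi_i(M_k)$. Condition on $A_1,\ldots,A_{k-1}$ and apply Lemma \ref{lem:add} to $A_kM_{k-1}$. This shows that $S(k)-S(k-1)$ is independent of $A_1,\ldots,A_{k-1}$ and distributed as $\xi(A_k)$. By Proposition \ref{prop:law}, $S_1,\ldots,S_n$ are therefore independent processes, each with independent increments. Taking means and variances in \eqref{eq:law} gives
\[
\E S_i(k)=E_i(k),\qquad\Var S_i(k)=V_i(k).
\]
The increments have bounded fourth moments by \eqref{eq:tail}. Since $N_j>n$, their means are at least $\mu_i-\mu_{i+1}>0$ and their variances at least $\sigma_i^2-\sigma_{i+1}^2>0$. The two classical facts thus give Parts 1 and 2 with $S_i$ in place of $\la_i$, the convergence being joint by independence.

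For $k\ge1$ the matrix $M_k$ is right-invariant, because $A_1$ is. Apply Proposition \ref{prop:compare} with $a=2\log_pk$. The bounds $n^2k^{-2}$ are summable, so by Borel--Cantelli, almost surely
\[
\max_i|\la_i(k)-S_i(k)|\le2n\log_pk\qquad\text{for all large }k.
\]
Hence $k^{-1/2}\max_{\ell\le k}|\la_i(\ell)-S_i(\ell)|\to0$ almost surely. As $E_i(k)$ and $V_i(k)$ grow linearly, replacing $S_i$ by $\la_i$ changes the ratio in Part 1 by $o(1)$, and changes the polygonal lines in Part 2 by $o(1)$ in sup norm. This proves both parts.

For Part 3, write $f_{i,k}=g_{i,k}\circ\tau_{i,k}$, where the $g_{i,k}$ are the functions in Part 2. The $\tau_{i,k}$ are deterministic and increasing, so the convergence in \eqref{eq:clock}, when it holds, is uniform. Composition is continuous for the sup norm, so $(f_{i,k})_i$ then has the same limit as $(g_{i,k})_i$. If \eqref{eq:clock} fails, then $\tau_{i,k}(s)\to u\ne s$ along a subsequence, for some $i$ and $s$. Along it, $f_{i,k}(s)=g_{i,k}(\tau_{i,k}(s))$ converges to a centered Gaussian of variance $u$ instead of $s$. Finally, if $V_i(k)/k$ converges, its limit is positive and \eqref{eq:clock} follows.
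\end{proof}

\subsection{Pivots of Haar corners.}\label{subsec:law}

\begin{proof}[Proof of Proposition \ref{prop:law}]
Suppose first that $N=\infty$. The $m$ entries of the first column all lie in $p^a\Z_p$ with probability $t^{ma}$, so $\xi_n(A)=w_1(A)\eqd\gamma_m$. Perform the first step of row reduction, multiplying by an element of $\GL_m(\Z_p)$ which depends only on that column. Given the first column, the other columns still have iid Haar entries. So the bottom right $(m-1)\times(n-1)$ block is a Haar corner of order $\infty$ independent of $\xi_n(A)$, and its pivot numbers are $\xi_1(A),\ldots,\xi_{n-1}(A)$. By induction on $n$, the matrix $A$ has rank $n$ and the $\xi_i(A)\eqd\gamma_{m-n+i}$ are independent.

Now let $N<\infty$. Let $U\in\GL_N(\Z_p)$ be Haar distributed and let $R$ be its top $m$ rows, so that $R$ is right-invariant and its first $n$ columns form $A$. Let $G$ be an independent $N\times n$ matrix with iid Haar entries. Then $UG\eqd G$, so its top block $RG$ also has iid Haar entries. By Lemma \ref{lem:add},
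\[
w(RG)\eqd w(A)+w(G),
\]
with independent terms on the right. The left side is finite almost surely, so $A$ has rank $n$, and the same identity holds for $\xi$. The laws of $\xi(RG)$ and $\xi(G)$ were found in the first paragraph. Dividing their generating functions, we get
\begin{equation}\label{eq:gf}
\E\prod_{i=1}^nx_i^{\xi_i(A)}=\prod_{i=1}^n\frac{\E x_i^{\gamma_{m-n+i}}}{\E x_i^{\gamma_{N-n+i}}}\qquad(|x_i|\le1),
\end{equation}
the denominators being nonzero. The product form gives independence, and the individual factors give \eqref{eq:law}.
\end{proof}

\subsection{Comparison of pivots and singular numbers.}\label{subsec:compare}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Multiplying $M$ on the right by an independent Haar element of $\GL_n(\Z_p)$ does not change its law. Conditioning on the original matrix and writing it in Smith normal form, we may therefore assume that
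\[
M=UDV,\qquad D=\diag(p^{\la_n},\ldots,p^{\la_1}),
\]
where $U\in\GL_n(\Z_p)$ and $\la=\SN(M)$ are fixed and $V$ is Haar distributed. By \eqref{eq:left}, $w(M)=w(DV)$. Put $\Delta_r=w_r(DV)-(\la_n+\cdots+\la_{n-r+1})$, with $\Delta_0=0$.

An $r\times r$ minor of $DV$ is a product of $r$ distinct diagonal entries of $D$ and a minor of $V$, and the latter lies in $\Z_p$. So $\Delta_r\ge0$. The minor in the first $r$ rows gives the upper bound
\[
\Delta_r\le\val\det C_r=\xi_1(C_r)+\cdots+\xi_r(C_r),
\]
where $C_r$ is the top left $r\times r$ block of $V$. This block is a Haar corner of order $n$, so $\Pr(\Delta_r>na)\le np^{-a}$ by \eqref{eq:tail}. Since $\xi_i(M)-\la_i=\Delta_{n-i+1}-\Delta_{n-i}$ has absolute value at most $\max_r\Delta_r$, a union bound over $r$ finishes the proof.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\begin{rmk}
The argument applies unchanged to any non-Archimedean local field, with a uniformizer in place of $p$ in matrices and the size of the residue field in place of $p$ in probabilities. Moreover, the comparison of $\la(k)$ with $S(k)$ used only that the factors are independent, invertible and right-invariant.
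\end{rmk}

\subsection{Lyapunov exponents.}

\begin{proof}[Proof of Theorem \ref{thm:lyapunov}]
Let $d=n-i+1$. Since $\mu_e$ is summable in $e$ and $\mu_\infty=0$, Part 1 of Theorem \ref{thm:main} and dominated convergence give, almost surely,
\[
L_i^{(n)}=\lim_{k\to\infty}\frac{E_d(k)}{k}=\mu_d-\sum_{N>n}\rho_n(N)\mu_{N-n+d}.
\]
We have $|\mu_e-p^{-e}|\le2p^{-2e}$ and $\sum_N\rho_n(N)\le1$, so $|L_i^{(n)}-p^{-d}(1-c(n))|\le4p^{-2d}$. Divide by $p^{-n}(1-c(n))$, note that $c(n)\le1/p$, and let $n\to\infty$.
\end{proof}

\appendix

\section{Relation to Hall--Littlewood polynomials}\label{sec:HL}

The exact formulas of \cite[Thm.~1.3]{VP} were not needed above, but they are of independent interest. In \cite{VP} the product formula is taken from the Hecke algebra computations of \cite[Ch.~V]{Mac}, and the corner formulas are deduced from it through asymptotics of Macdonald polynomials and their structure coefficients. Here we start from Macdonald's formula for spherical functions, in the same chapter, and no limit is required. The method parallels the use of the spherical transform for complex matrices by Kieburg--K\"osters \cite{KK}.

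Let $P_\la(y_1,\ldots,y_n)$ be the Hall--Littlewood Laurent polynomials with parameter $t=1/p$, indexed by weakly decreasing $\la\in\Z^n$. They are linearly independent and homogeneous of degree $\sum_i\la_i$. With $\Pi(y;b)=\prod_{i,j}(1-ty_ib_j)/(1-y_ib_j)$, they satisfy the product, branching and skew Cauchy identities
\begin{align}
P_\la(y)P_\kappa(y)&=\sum_\nu c_{\la,\kappa}^\nu P_\nu(y),\label{eq:prod}\\
P_\la(y_1,\ldots,y_n)&=\sum_\kappa P_{\la/\kappa}(y_1,\ldots,y_d)P_\kappa(y_{d+1},\ldots,y_n),\label{eq:branch}\\
P_\la(y)\Pi(y;b)&=\sum_\nu Q_{\nu/\la}(b)P_\nu(y),\label{eq:cauchy}
\end{align}
which we may take as the definitions of the coefficients. See \cite[Ch.~III]{Mac}; negative parts are handled by multiplying by powers of $y_1\cdots y_n$.

A random $N\times n$ matrix is \emph{bi-invariant} if its law is invariant under $\GL_N(\Z_p)\times\GL_n(\Z_p)$. Its singular numbers are defined by Smith normal form, as in the square case. Write $\theta=(1,t,\ldots,t^{n-1})$.

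\begin{thm}[{\cite[Thm.~1.3]{VP}}]\label{thm:exact}
Let $n\le m\le N<\infty$ and $b=(t^{m-n+1},\ldots,t^{N-n})$. Let $B\in M_{N\times n}(\Q_p)$ be bi-invariant with fixed singular numbers $\la\in\Z^n$.
\begin{enumerate}
\item The top $m$ rows of $B$ have singular numbers $\nu$ with probability
\[
\frac{Q_{\nu/\la}(b)P_\nu(\theta)}{P_\la(\theta)\Pi(\theta;b)}.
\]
For $\la=0$ this is the law of the singular numbers of an $m\times n$ Haar corner of order $N$.
\item For $1\le d<n$, the first $n-d$ columns of $B$ have singular numbers $\kappa$ with probability
\[
\frac{P_{\la/\kappa}(1,\ldots,t^{d-1})P_\kappa(t^d,\ldots,t^{n-1})}{P_\la(\theta)}.
\]
\item If $N=n$ and $A\in\GL_n(\Q_p)$ is bi-invariant, independent of $B$, with fixed singular numbers $\kappa$, then
\[
\Pr(\SN(AB)=\nu)=c_{\la,\kappa}^\nu\frac{P_\nu(\theta)}{P_\la(\theta)P_\kappa(\theta)}.
\]
\end{enumerate}
\end{thm}

This is the statement in \cite{VP} after transposing the matrices and rescaling the variables by homogeneity.

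\begin{proof}
Macdonald's formula \cite[Ch.~V, \S3]{Mac} states in our notation that, for Haar-distributed $V\in\GL_n(\Z_p)$,
\[
\E\,x^{\xi(\diag(p^{\la_1},\ldots,p^{\la_n})V)}=\phi_\la(x):=\frac{P_\la(\theta x)}{P_\la(\theta)},
\]
where $x^\xi=\prod_ix_i^{\xi_i}$ and $\theta x=(x_1,tx_2,\ldots,t^{n-1}x_n)$. A probabilistic version for split reductive groups is given in \cite{S2}. By \eqref{eq:left}, every bi-invariant $C$ of full column rank therefore satisfies
\begin{equation}\label{eq:expand}
\E\,x^{\xi(C)}=\sum_\nu\Pr(\SN(C)=\nu)\,\phi_\nu(x).
\end{equation}
If the entries of $C$ are bounded, only finitely many $\nu$ occur in each degree, so this series determines the law of $\SN(C)$. The three matrices in the theorem are bi-invariant with bounded entries, and it remains to expand their generating functions in the $\phi_\nu$.

In Part 1, the top $m$ rows of $B$ have the law of $RB$, where $R$ is the top $m$ rows of an independent Haar element of $\GL_N(\Z_p)$. The right side of \eqref{eq:gf} equals $\Pi(\theta x;b)/\Pi(\theta;b)$, by telescoping. So by Lemma \ref{lem:add} and Proposition \ref{prop:law}, $RB$ has rank $n$ almost surely and
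\[
\E\,x^{\xi(RB)}=\phi_\la(x)\frac{\Pi(\theta x;b)}{\Pi(\theta;b)}.
\]
Now apply \eqref{eq:cauchy}. For Haar corners, take $B$ to be the first $n$ columns of a Haar element of $\GL_N(\Z_p)$, which has $\la=0$.

In Part 2 the pivot numbers are $\xi_{d+1}(B),\ldots,\xi_n(B)$, with generating function $\phi_\la(1,\ldots,1,x_{d+1},\ldots,x_n)$, and we apply \eqref{eq:branch}. In Part 3, Lemma \ref{lem:add} gives $\E\,x^{\xi(AB)}=\phi_\la(x)\phi_\kappa(x)$, and we apply \eqref{eq:prod}.
\end{proof}

\end{document}
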